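\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem*{result}{Result}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}

\newcommand{\mg}{\mathfrak{g}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mU}{\mathcal{U}}
\newcommand{\MIG}{\mathcal{M}_{\mathit{left}}(G)}
\newcommand{\trace}{\operatorname{Tr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\restr}{\upharpoonright}

\begin{document}

\title[A Short Proof of Spectral Isolation]{A Short Proof of the Spectral
Isolation of Bi-invariant Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

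\subjclass[2020]{58J53, 58J50, 53C30}
\keywords{Laplacian, spectral isolation, compact Lie group, bi-invariant metric}

\begin{abstract}
Gordon, Schueth and Sutton proved that finitely many Laplace eigenvalues,
taken without multiplicities, distinguish a bi-invariant metric on a compact
connected Lie group from all nearby left-invariant metrics of no greater
volume. We give a short proof by linear algebra, which uses neither the
structure theory nor the representation theory of compact groups. It also
shows that the hypothesis on the volume can be dropped.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
The {\bf spectrum} of a closed connected Riemannian manifold $(M,g)$ is the
list of eigenvalues of its Laplacian $\Delta_g$ on functions, each repeated
according to its multiplicity. A metric is {\bf spectrally isolated} in a class
of metrics if it has a neighborhood in that class in which no other metric has
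the same spectrum.

Metrics with a great deal of symmetry are expected to be spectrally isolated.
This was established for round spheres by Tanno \cite{Tanno} and for flat
metrics by Kuwabara \cite{Ku}. For a bi-invariant metric $g_0$ on a compact
connected Lie group $G$, a natural class of competitors is the space $\MIG$ of
left-invariant metrics, topologized as the space of inner products on the Lie
algebra $\mg$. Schueth \cite{Schueth} found that $\MIG$ can contain nontrivial
isospectral deformations, but that none of them passes through $g_0$. For
simple $G$, Gordon and Sutton \cite{GorSut} proved isolation within the
naturally reductive metrics in $\MIG$.

Isolation of $g_0$ in all of $\MIG$ is due to Gordon, Schueth and Sutton. Their
main theorem \cite[Theorem~2.3]{GSS} says that, for some $N$, a left-invariant
metric $g$ close to $g_0$ must equal $g_0$ if it has the same first $N$
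distinct eigenvalues and $\vol(g)\le\vol(g_0)$. Global spectral uniqueness of
$g_0$ in $\MIG$ is known for $\mathrm{SU}(2)$ and $\mathrm{SO}(3)$ \cite{LSS}
and for $\mathrm{Sp}(n)$ \cite{Lauret}; see \cite[\S1]{LR} for an overview. We
know of no earlier proof of the general theorem other than the original one.

We give a shorter proof, which yields a stronger statement.

\begin{result}
Let $G$ be a compact connected Lie group with a bi-invariant metric $g_0$.
\begin{enumerate}
\item For some integer $N$, the only left-invariant metric near $g_0$ with the
same first $N$ distinct eigenvalues as $g_0$ is $g_0$ itself. No condition on
the volume is needed. {\rm(}See Theorem~\ref{Thm:Main}.{\rm)}
\item If $G$ is simple and $\lambda_1$ is the least positive eigenvalue of
$g_0$, it suffices to use the eigenvalues in $[0,4\lambda_1]$ and the first one
beyond this interval. {\rm(}See Proposition~\ref{Prop:Explicit}.{\rm)}
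\end{enumerate}
\end{result}

The proof in \cite{GSS} has two parts. The first is a brief continuity argument
\cite[Lemma~2.2]{GSS}, which shows that $\Delta_g$ and $\Delta_{g_0}$ agree on
a prescribed finite dimensional right-invariant space of functions. We keep
this idea and reprove what we need of it. The second part, where most of the
work lies, recovers the metric. It splits $\mg$ into its center and simple
ideals, and treats the center through a Riemannian submersion onto a torus and
the character lattice of that torus. It then realizes the simple ideals in
$L^2(G)$ by the Peter--Weyl theorem, computes traces in an adapted basis by
means of the Killing forms, and concludes from the volume bound and a matrix
inequality.

We replace the whole second part by one observation
(Lemma~\ref{Lem:Detect}). The operator $\Delta_g$ depends \emph{linearly} on
the inverse matrix of $g$, and in a finite dimensional linear family of such
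operators, finitely many eigenfunctions of $\Delta_{g_0}$ suffice to tell any
two members apart.

Section~\ref{Sec:Main} contains the complete proof of the main theorem.
Section~\ref{Sec:Simple}, which that proof does not use, makes $N$ and the
neighborhood explicit and discusses simple groups.

\section{Proof of the isolation theorem}\label{Sec:Main}

\noindent
We use the terminology of \cite{GSS}.

\begin{dfn}
Two metrics are {\bf eigenvalue equivalent up to level $N$} if the $N$ smallest
distinct eigenvalues of their Laplacians are the same. Multiplicities play no
role.
\end{dfn}

Throughout, $G$ is a compact connected Lie group of dimension $m\ge1$, and
$g_0$ is a bi-invariant metric with Laplacian $\Delta_0$. Functions are smooth
and real valued, and $\langle\cdot,\cdot\rangle$ is the $L^2$ inner product for
Haar measure. Let $0=\lambda_0<\lambda_1<\cdots$ be the distinct eigenvalues of
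$\Delta_0$, let $E_0,E_1,\dots$ be the eigenspaces, and put
$V_\ell=E_0\oplus\dots\oplus E_\ell$. As on any closed connected manifold,
$E_0$ consists of the constants, each $E_\ell$ is finite dimensional, and the
sum of all the $E_\ell$ is dense in $L^2$.

Fix a $g_0$-orthonormal basis $X_1,\dots,X_m$ of left-invariant vector fields.
For a real symmetric $m\times m$ matrix $S=(s_{ij})$, not necessarily positive,
define
$$
D_S=-\sum_{i,j}s_{ij}X_iX_j .
$$
The flow of $X_i$ consists of right translations, which preserve Haar measure
and $g_0$. Hence $X_i$ is skew-symmetric and commutes with $\Delta_0$. It
follows that \emph{$D_S$ is symmetric and maps each $E_\ell$ to itself}, and
that
\begin{equation}\label{eq.form}
\langle D_Sf,h\rangle=\int_G\sum_{i,j}s_{ij}\,(X_if)(X_jh).
\end{equation}
For $g\in\MIG$, let $A(g)$ be the inverse of the matrix $(g(X_i,X_j))$. The
Riemannian measure of $g$ is a constant multiple of Haar measure, so for
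$S=A(g)$ the right side of \eqref{eq.form} equals $\langle\Delta_gf,h\rangle$
by Green's formula. This gives the familiar expressions (cf.\ \cite{Urakawa})
$$
\Delta_g=D_{A(g)},\qquad \Delta_0=D_I .
$$

\begin{lem}\label{Lem:Detect}
There is an integer $k\ge1$ such that $D_S\restr V_k=0$ implies $S=0$.
\end{lem}

\begin{proof}
The sets $\{S: D_S\restr V_\ell=0\}$, $\ell=1,2,\dots$, form a decreasing
sequence of linear subspaces of the finite dimensional space of symmetric
matrices. The sequence is therefore constant from some index $k$ on. Thus, if
$D_S$ vanishes on $V_k$, it vanishes on every $E_\ell$. As $D_S$ is symmetric,
its image is then orthogonal to every $E_\ell$, and so $D_S=0$. Given
$\xi\in\R^m$, choose a function $f$ with $f(e)=0$ and $(X_if)(e)=\xi_i$ for all
$i$, where $e$ is the identity of $G$. By the product rule,
\begin{equation}\label{eq.symbol}
D_S(f^2)(e)=-2\sum_{i,j}s_{ij}\xi_i\xi_j .
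\end{equation}
The left side is zero and $\xi$ is arbitrary, so $S=0$.
\end{proof}

\begin{thm}\label{Thm:Main}
For every bi-invariant metric $g_0$ on a compact connected Lie group $G$, there
are an integer $N=N(g_0)\ge1$ and a neighborhood $\mU$ of $g_0$ in $\MIG$ with
the following property: the only $g\in\mU$ that is eigenvalue equivalent to
$g_0$ up to level $N$ is $g=g_0$.
\end{thm}

\begin{cor}
Every bi-invariant metric on a compact connected Lie group $G$ is spectrally
isolated in $\MIG$.
\end{cor}

Indeed, metrics with the same spectrum are eigenvalue equivalent up to every
level.

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
Take $k$ as in Lemma~\ref{Lem:Detect} and put $N=k+2$. The symmetric operator
$\Delta_g\restr E_\ell=D_{A(g)}\restr E_\ell$ depends continuously on $g$ and
equals $\lambda_\ell\Id$ when $g=g_0$. Hence, for all $g$ in some neighborhood
$\mU$ of $g_0$ and for $\ell=1,\dots,k$,
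\begin{equation}\label{eq.gap}
\text{the eigenvalues of $\Delta_g\restr E_\ell$ lie in
$(\lambda_{\ell-1},\lambda_{\ell+1})$.}
\end{equation}
Suppose that $g\in\mU$ has $\lambda_0,\dots,\lambda_{k+1}$ as its $N$ smallest
distinct eigenvalues. Then $\lambda_\ell$ is the only eigenvalue of $\Delta_g$
in the interval in \eqref{eq.gap}, so $\Delta_g\restr E_\ell=\lambda_\ell\Id$
for $\ell=1,\dots,k$. Both Laplacians vanish on $E_0$. Therefore
$D_{A(g)-I}=\Delta_g-\Delta_0$ vanishes on $V_k$. By Lemma~\ref{Lem:Detect} we
have $A(g)=I$, that is, $g=g_0$.
\end{proof}

\begin{rem}
The use of \eqref{eq.gap} is the argument of \cite[Lemma~2.2]{GSS}, applied to
whole eigenspaces as in the proof of \cite[Theorem~3.3]{GSS}. Identity
\eqref{eq.symbol} is the classical way to read off the principal symbol of a
second order operator.
\end{rem}

\section{Explicit constants and the case of simple groups}\label{Sec:Simple}

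\noindent
By \eqref{eq.symbol}, Lemma~\ref{Lem:Detect} holds as soon as $V_k$ contains
enough squares. This leads to an explicit value of $N$. For a torus, the
argument amounts to the polarization on the dual lattice used in
\cite[\S2]{GSS} and \cite[\S2]{GorSut}.

\begin{prop}\label{Prop:Explicit}
Suppose that the differentials at $e$ of the functions in $V_r$ span $T_e^*G$.
Let $k$ be the largest index with $\lambda_k\le4\lambda_r$, and let
$q=\min_{1\le\ell\le k}\lambda_{\ell+1}/\lambda_\ell$. Then
Theorem~\ref{Thm:Main} holds with
$$
N=k+2,\qquad \mU=\{g\in\MIG: q^{-1}g_0<g<q\,g_0\}.
$$
If $G$ is simple, one may take $r=1$.
\end{prop}

\begin{proof}
On the Euclidean space $V_r\otimes V_r$, consider the skew-symmetric operators
$Z_i=X_i\otimes\Id+\Id\otimes X_i$ and the symmetric operator
$C=-\sum_iZ_i^2$. Since $\|a+b\|^2\le2\|a\|^2+2\|b\|^2$,
$$
\langle Cw,w\rangle=\sum_i\|Z_iw\|^2
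\le2\langle(\Delta_0\otimes\Id+\Id\otimes\Delta_0)w,w\rangle
\le4\lambda_r\|w\|^2 .
$$
The multiplication map $f\otimes h\mapsto fh$ intertwines $Z_i$ with $X_i$, and
hence $C$ with $\Delta_0$. It therefore sends every eigenvector of $C$, and so
all of $V_r\otimes V_r$, into $V_k$. By hypothesis, and because $V_r$ contains
the constants, the function $f$ in \eqref{eq.symbol} can be chosen in $V_r$.
Then $f^2\in V_k$, so Lemma~\ref{Lem:Detect} holds for this $k$.

If $g\in\mU$, then $q^{-1}I<A(g)<qI$. For $1\le\ell\le k$ and a unit vector
$f\in E_\ell$, formula \eqref{eq.form} gives
$$
\lambda_{\ell-1}\le q^{-1}\lambda_\ell<\langle\Delta_gf,f\rangle
<q\lambda_\ell\le\lambda_{\ell+1}.
$$
Thus \eqref{eq.gap} holds, and the proof of Theorem~\ref{Thm:Main} applies.

Finally, let $\mathfrak n$ be the set of $X\in\mg$ with $(Xf)(e)=0$ for all
$f\in E_1$. Since $E_1$ is invariant under left translations, $\mathfrak n$ is
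the kernel of the action of $\mg$ on $E_1$, and hence an ideal. It is proper
because $E_1$ contains nonconstant functions. For simple $G$ we get
$\mathfrak n=0$, which is the hypothesis with $r=1$.
\end{proof}

For simple groups, Gordon, Schueth and Sutton also showed that three
consecutive eigenvalues, such as $0,\lambda_1,\lambda_2$, are enough when the
volume bound is retained. For completeness we record their statement and their
trace argument in the present notation.

\begin{thm}[{\cite[Theorem~3.3]{GSS}}]
Let $G$ be simple and let $\ell\ge1$. Suppose that $g\in\MIG$ is sufficiently
close to $g_0$, that $\vol(g)\le\vol(g_0)$, and that
$\lambda_{\ell-1},\lambda_\ell,\lambda_{\ell+1}$ are consecutive distinct
eigenvalues of $\Delta_g$. Then $g=g_0$.
\end{thm}

\begin{proof}
Put $A=A(g)$. For $g$ near $g_0$, statement \eqref{eq.gap} holds for the given
$\ell$, and so $D_A\restr E_\ell=D_I\restr E_\ell$. The symmetric form
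$(X,Y)\mapsto-\trace(XY\restr E_\ell)$ on $\mg$ is $\Ad$-invariant. As $G$ is
simple, it equals $c\,g_0$ for a constant $c$. Hence
$\trace(D_S\restr E_\ell)=c\trace S$ for all $S$, and the case $S=I$ shows that
$c>0$. We conclude that $\trace A=m$. On the other hand,
$\det A=(\vol(g_0)/\vol(g))^2\ge1$. The eigenvalues of $A$ are thus positive
numbers with arithmetic mean $1$ and geometric mean at least $1$. They must all
equal $1$, so $A=I$.
\end{proof}

\end{document}
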